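\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Lox}{Lox}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Commuting conjugates, generalised Baumslag-Solitar groups and
hierarchically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Button's theorem that a generalised
Baumslag-Solitar group of any rank is virtually a hierarchically hyperbolic
group exactly when its monodromy is finite. The proof uses the four point
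inequality to count conjugates inside a free abelian subgroup. We recover
the consequences that neither being virtually hierarchically hyperbolic nor
having property (QT) is a quasi-isometry invariant.
\end{abstract}

\section{Introduction}

Word hyperbolicity can be read off from the large scale geometry of a group,
but many of its generalisations cannot. For hierarchically hyperbolic groups
(HHGs), introduced in \cite{bhs1} and \cite{bhs2}, even a finite extension
causes trouble: by \cite{petspr} Corollary 4.5 the $(3,3,3)$ triangle group
is not an HHG, although it is virtually $\Z^2$. This left open the
possibility that being virtually an HHG is preserved by quasi-isometries.

Button showed in \cite{but} that it is not. He considered $GBS_n$ groups,
which split as finite graphs of copies of $\Z^n$. Conjugation in such a group
gives a representation in $GL(n,\Q)$, whose image is called the monodromy.
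His main result, \cite{but} Corollary 5.2, is that {\it a $GBS_n$ group is
virtually an HHG if and only if its monodromy is finite}. This answered a
question from \cite{hghv}. It applies to a group $L$ of Leary and Minasyan
\cite{lrmn} which has infinite monodromy but is quasi-isometric to the HHG
$\Z^2\times F_5$. He also used $L$ to show that property (QT) of \cite{bebf}
is not a quasi-isometry invariant. We reprove these three results as
Corollaries \ref{main}, \ref{lm} and \ref{qt}.

The argument in \cite{but} first finds an element which is never loxodromic,
by computing the free abelianisation and extending a Busemann character over
the graph of groups. It then excludes acylindrical actions on products of
hyperbolic spaces, and passes to HHGs through a structure theorem and an
acylindricity statement from \cite{petspr}. Another route is provided by the
recent work of Azuelos and Hagen \cite{azhg} on commensurators of abelian
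subgroups in HHGs. Their results give much more geometric information. They
rest on a coarse flat torus theorem, whose proof uses the classification of
elements of an HHG together with factored spaces and injective hulls.

Our proof is a count. If two commuting isometries of a hyperbolic space have
the same translation length, then their product or their quotient has
translation length zero. Recording which alternative holds in each of
finitely many spaces, we find that a $\Z^n$ subgroup of an HHG meets each
conjugacy class in a bounded number of elements. Infinite monodromy produces
arbitrarily many conjugate elements in one vertex group, and the theorem
follows. No boundaries, quasi-morphisms, acylindrical actions or quasiflats
are needed for this. The one structural fact that we quote about HHGs is the
classification of their individual elements by Durham, Hagen and Sisto
(\cite{dhs} and \cite{dhsc}), which we state as Theorem \ref{class}.

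The bound we obtain is the order of a group of signed permutations. Such
groups already occur as obstructions for crystallographic groups in
\cite{hag} and \cite{petspr}. Likewise, commensurators of abelian subgroups
were used to obstruct biautomaticity in \cite{lrmn} and cubulation in
\cite{hupr}.

Section 2 contains the count and Section 3 relates it to the monodromy. The
main theorem is completed in Section 4. The remaining two sections are
further uses of the same count: Section 5 treats property (QT), and Section 6
recovers the theorem of \cite{but} on acylindrical actions on products. No
result of \cite{but} is assumed anywhere.

\section{Abelian actions on hyperbolic spaces}

All actions on metric spaces are by isometries. A hyperbolic space is a
geodesic metric space $X$ which, for some $\delta\geq 0$, satisfies the four
point inequality
\[d(w,x)+d(y,z)\leq\max\{d(w,y)+d(x,z),\,d(w,z)+d(x,y)\}+2\delta.\]
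The {\bf translation length} of an isometry $g$ is
$\tau(g)=\lim_{k\to\infty}d(x,g^kx)/k$, and $g$ is {\bf loxodromic} if
$\tau(g)>0$. The limit exists by subadditivity and is independent of $x$. It
satisfies $\tau(g)\leq d(x,gx)$ and $\tau(g^m)=|m|\tau(g)$, and it is
unchanged when $g$ is conjugated by an isometry. If $a$ and $b$ commute then
$d(x,(ab)^kx)\leq d(x,a^kx)+d(x,b^kx)$, so
\begin{equation}\label{sub}
\tau(ab)\leq\tau(a)+\tau(b).
\end{equation}

Our first lemma can also be deduced from the theory of Busemann
quasicharacters (see \cite{ccmt}), but it needs only the definitions.

\begin{lem}\label{sign}
If $a$ and $b$ are commuting isometries of a hyperbolic space and
$\tau(a)=\tau(b)$, then $\tau(ab)=0$ or $\tau(ab^{-1})=0$.
\end{lem}
\begin{proof}
For commuting isometries $u,v$, opposite sides of the quadrilateral
$x,ux,uvx,vx$ have equal length. Hence the four point inequality gives
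\[d(x,uvx)+d(x,uv^{-1}x)\leq 2\max\{d(x,ux),d(x,vx)\}+2\delta.\]
Replace $u,v$ by $u^k,v^k$, divide by $k$ and let $k\to\infty$ to get
\[\tau(uv)+\tau(uv^{-1})\leq 2\max\{\tau(u),\tau(v)\}.\]
Put $p=\tau(ab)$ and $q=\tau(ab^{-1})$. Taking $(u,v)=(a,b)$ gives
$p+q\leq 2\tau(a)$. Taking $(u,v)=(ab,ab^{-1})$, so that $uv=a^2$ and
$uv^{-1}=b^2$, gives $4\tau(a)\leq 2\max\{p,q\}$. Thus
$p+q\leq\max\{p,q\}$ and one of $p,q$ is zero.
\end{proof}

When a group acts on each of $X_1,\ldots,X_r$, we write $\tau_i$ for
translation length on $X_i$ and call $(\tau_1(g),\ldots,\tau_r(g))$ the
{\bf length vector} of $g$.

\begin{lem}\label{count}
Let an abelian group $B$ act on hyperbolic spaces $X_1,\ldots,X_r$ so that
each non-trivial element is loxodromic on at least one of them. Then at most
$2^r$ elements of $B$ have any given length vector.
\end{lem}
\begin{proof}
Fix $b\in B$. For each $a\in B$ with the same length vector as $b$, Lemma
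\ref{sign} lets us choose signs $e_1,\ldots,e_r\in\{\pm1\}$ with
$\tau_i(ab^{e_i})=0$ for all $i$. If $a$ and $a'$ are given the same signs
then (\ref{sub}) shows that
\[\tau_i(a'a^{-1})\leq\tau_i(a'b^{e_i})+\tau_i((ab^{e_i})^{-1})=0\]
for all $i$, and so $a=a'$.
\end{proof}

\section{Generalised Baumslag-Solitar groups}

For $n\geq 1$, a {\bf $GBS_n$ group} is a group $G$ with a given splitting
as a finite graph of groups in which each vertex group and each edge group is
a copy of $\Z^n$. Edge groups then have finite index in the adjacent vertex
groups. Hence the Bass-Serre tree $T$ is locally finite and all vertex
stabilisers are commensurable. Fix one of these stabilisers $A$. We write
$A^m$ for its subgroup of $m$th powers and regard $A$ as a lattice in
$A\otimes\Q=\Q^n$.

\subsection{Monodromy and conjugacy classes}

For each $g\in G$ there is $m>0$ with $gA^mg^{-1}\leq A$. This injection of
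$A^m$ into $A$ extends uniquely to a linear automorphism $\M(g)$ of $\Q^n$,
which does not depend on $m$. We have $\M(g)a=gag^{-1}$ whenever $a$ and
$gag^{-1}$ both lie in $A$, and $\M(gh)=\M(g)\M(h)$.

\begin{defn}
The map $\M:G\to GL(n,\Q)$ is the {\bf modular homomorphism} and $\M(G)$ is
the {\bf monodromy} of $G$.
\end{defn}

\begin{prop}\label{mono}
Let $H$ have finite index in the $GBS_n$ group $G$. Suppose there is $N$ such
that every conjugacy class of $H$ has at most $N$ elements in $A\cap H$. Then
$G$ has finite monodromy.
\end{prop}
\begin{proof}
Take $a\in A$ and $h_0,\ldots,h_N\in H$. For a suitable $m>0$ all of the
elements $h_ja^mh_j^{-1}$ lie in $A\cap H$. They are conjugate in $H$, so two
of them coincide, and hence two of the vectors $\M(h_j)a$ coincide. Thus the
orbit of $a$ under $\M(H)$ has at most $N$ points. Letting $a$ run through a
basis of $A$, we see that $\M(H)$ is finite. It has finite index in $\M(G)$,
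which is therefore finite too.
\end{proof}

\subsection{Groups with finite monodromy}

The following is known (see \cite{lev} Proposition 2.6 for $n=1$, and
\cite{cl} Section 3 or \cite{but} Theorem 3.4 in general). We include a
version of the usual proof.

\begin{prop}\label{fin}
A $GBS_n$ group with finite monodromy has a finite index subgroup isomorphic
to $\Z^n\times F_s$, where $F_s$ is free of finite rank $s\geq 0$.
\end{prop}
\begin{proof}
The kernel $K$ of $\M$ contains $A$ and has finite index in $G$, so it is
finitely generated. Each generator centralises a finite index subgroup of
$A$, so some $B=A^m$ is central in $K$. The fixed set of $B$ in $T$ is thus a
non-empty $K$-invariant subtree, on which $K/B$ acts with finite quotient.
The vertex stabilisers of this action are finite, because $B\cong\Z^n$ has
finite index in any copy of $\Z^n$ containing it. So $K/B$ is the fundamental
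group of a finite graph of finite groups, and it has a finite index subgroup
$F_s$ by \cite{ser} II.2.6. The preimage of $F_s$ in $K$ is a central
extension of a free group by $B$, hence is $B\times F_s$.
\end{proof}

\section{Hierarchically hyperbolic groups and monodromy}

\subsection{Commuting conjugates in HHGs}

The definition of an HHG can be found in \cite{bhs2} (see also \cite{dhsc}
Section 2), but we use little of it. An HHG $H$ acts on a set of
{\bf domains}. Each domain $U$ has an associated hyperbolic space $\C U$, and
there are isometries $h:\C U\to\C(hU)$ for $h\in H$ which compose according
to the group law. In particular the stabiliser of $U$ acts on $\C U$, and we
write $\tau_U$ for translation length in this action. Hyperbolic groups are
HHGs, and so are finite direct products of HHGs (\cite{bhs2} Corollary 8.28).

For $g\in H$, let $\Lox(g)$ be the set of domains $U$ such that some positive
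power of $g$ fixes $U$ and is loxodromic on $\C U$. Conjugating by the
isometries above shows that
\begin{equation}\label{equi}
\Lox(hgh^{-1})=h\Lox(g),\qquad
\tau_{hU}(hgh^{-1})=\tau_U(g)\ \mbox{ if }gU=U.
\end{equation}

\begin{thm}[Durham, Hagen and Sisto]\label{class}
For each HHG $H$ there is an integer $c$ such that $1\leq|\Lox(g)|\leq c$
for every $g\in H$ of infinite order.
\end{thm}

In their papers this is phrased in terms of the set $\mathrm{Big}(g)$ of
domains to which $\langle g\rangle$ has unbounded projection, a set which
clearly contains $\Lox(g)$. It is non-empty by \cite{dhs} Proposition 6.4.
Its members are pairwise orthogonal by \cite{dhs} Lemma 6.7, so their number
is bounded by \cite{bhs2} Lemma 2.1. It equals $\Lox(g)$ by \cite{dhsc}
Theorem 3.1.

\begin{thm}\label{conj}
Let $H$ be an HHG and let $A\cong\Z^n$ be any subgroup of $H$. Then there is
$N$ such that every conjugacy class of $H$ has at most $N$ elements in $A$.
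\end{thm}
\begin{proof}
Let $\W$ be the union of the sets $\Lox(a)$ for $a\in A$. As $A$ is abelian,
it permutes each of these sets by (\ref{equi}). Each has at most $c$ members,
so $B=A^{c!}$ fixes every domain in $\W$. For $U\in\W$ some element of $B$ is
loxodromic on $\C U$, so by (\ref{sub}) some member of a fixed basis of $B$
is. Thus $r=|\W|$ is at most $cn$.

Consider the actions of $B$ on the $r$ spaces $\C U$ with $U\in\W$. The
non-zero entries in the length vector of $b\in B$ are exactly those indexed
by $\Lox(b)$. This set is non-empty for $b\neq 1$, so Lemma \ref{count}
applies. Moreover (\ref{equi}) shows that if two elements of $B$ are
conjugate in $H$ then their length vectors differ by a permutation of the
entries. Hence a conjugacy class of $H$ has at most $N=2^rr!$ elements in
$B$. The same bound holds for $A$, because the injection $a\mapsto a^{c!}$
from $A$ to $B$ sends conjugate elements to conjugate elements.
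\end{proof}

\subsection{Application to generalised Baumslag-Solitar groups}

We now obtain Corollaries 5.2 and 5.4 of \cite{but}.

\begin{co}\label{main}
A $GBS_n$ group $G$ is virtually an HHG if and only if its monodromy is
finite.
\end{co}
\begin{proof}
If a finite index subgroup $H$ is an HHG, apply Theorem \ref{conj} to
$A\cap H\cong\Z^n$ and then use Proposition \ref{mono}. Conversely, if the
monodromy is finite then by Proposition \ref{fin} the group $G$ is virtually
$\Z^n\times F_s$. This is a direct product of hyperbolic groups and so is an
HHG.
\end{proof}

The next group, along with its action on the product of a tree and a plane,
is due to Leary and Minasyan \cite{lrmn}.

\begin{co}\label{lm}
The group
\[L=\langle a,b,t\mid [a,b]=1,\ ta^2b^{-1}t^{-1}=a^2b,\
tab^2t^{-1}=a^{-1}b^2\rangle\]
is quasi-isometric to the HHG $\Z^2\times F_5$ but is not virtually an HHG.
Hence being virtually an HHG is not a quasi-isometry invariant.
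\end{co}
\begin{proof}
The group $L$ is an HNN extension of $A=\langle a,b\rangle\cong\Z^2$ over two
subgroups of index 5, so it is a $GBS_2$ group whose tree $T$ is regular of
valence 10. The matrix $\M(t)$ sends $(2,-1)$ to $(2,1)$ and $(1,2)$ to
$(-1,2)$, so it is the rotation
\[\M(t)=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix}.\]
This has infinite order since its trace $6/5$ is not an algebraic integer.
By Corollary \ref{main}, $L$ is not virtually an HHG.

Let $a,b$ act on the Euclidean plane as the standard unit translations and
let $t$ act as $\M(t)$. The relations hold, so $L$ acts diagonally on
$\R^2\times T$. This action is proper and cocompact, because $L$ is
transitive on the vertices of the locally finite tree $T$ and the vertex
stabiliser $A$ acts properly and cocompactly on $\R^2$. The group
$\Z^2\times F_5$ also acts properly and cocompactly on $\R^2\times T$, so the
two groups are quasi-isometric by the \v{S}varc-Milnor lemma.
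\end{proof}

Note that Proposition \ref{mono} used the splitting only to know that $A$ is
commensurated. Thus the same proof shows that the commensurator of any $\Z^n$
subgroup of an HHG has finite image in $GL(n,\Q)$.

\section{Property (QT)}

A {\bf quasitree} is a connected graph, not necessarily locally finite, whose
path metric is quasi-isometric to a tree. Following \cite{bebf}, a finitely
generated group has {\bf property (QT)} if some action on a finite $\ell_1$
product of quasitrees has an orbit map which is a quasi-isometric embedding.
Such an action is metrically proper. To apply Lemma \ref{count} we need
actions on the separate factors. These are supplied by the $\ell_1$ case of
\cite{but} Theorem 6.1, for which we give a short proof.

\begin{lem}\label{fact}
Let $P=\Gamma_1\times\ldots\times\Gamma_r$ be an $\ell_1$ product of
connected graphs. Then
$\mathrm{Isom}(\Gamma_1)\times\ldots\times\mathrm{Isom}(\Gamma_r)$ has finite
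index in $\mathrm{Isom}(P)$.
\end{lem}
\begin{proof}
We may assume that no factor is a point. Call $x,y\in P$ aligned if they
differ in at most one coordinate. The interval
$\{z:d(x,z)+d(z,y)=d(x,y)\}$ is the product of the corresponding intervals in
the factors. If $x,y$ are aligned then it embeds in a graph and so contains
no topological disc, whereas otherwise it contains a product of two arcs.
Hence isometries preserve alignment. They therefore permute the maximal sets
of pairwise aligned points. These sets are the fibres, obtained by letting
one coordinate (the direction of the fibre) vary and fixing the rest.

An isometry $g$ sends the $r$ fibres through a base point $o$ to the $r$
fibres through $go$. This defines a permutation $\sigma$ of the directions
and isometries $g_i:\Gamma_i\to\Gamma_{\sigma(i)}$. In a fibre of direction
$i$, the unique point closest to $x\in P$ is the one with $i$th coordinate
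$x_i$. As $g$ preserves closest points, we have
$(gx)_{\sigma(i)}=g_i(x_i)$ for all $x$ and $i$. So $g\mapsto\sigma$ is a
homomorphism to a finite group, and its kernel is the stated subgroup.
\end{proof}

\begin{thm}\label{tree}
If a $GBS_n$ group $G$ acts metrically properly on a finite $\ell_1$ product
of quasitrees, then its monodromy is finite.
\end{thm}
\begin{proof}
By Lemma \ref{fact} a finite index subgroup $H$ acts factor by factor. By
properness, each non-trivial element of $A\cap H$ has unbounded orbits on
some factor. It is loxodromic there, since an isometry of a quasitree is
either loxodromic or has bounded orbits (\cite{man} Corollary 3.6). Elements
which are conjugate in $H$ have equal length vectors, so Lemma \ref{count}
and Proposition \ref{mono} finish the proof.
\end{proof}

The theorem also holds for the $\ell_\infty$ metric, because the conclusion
of Lemma \ref{fact} for that metric is a result of Malone \cite{malw}.

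\begin{co}\label{qt}
Property (QT) is not a quasi-isometry invariant.
\end{co}
\begin{proof}
The group $\Z^2\times F_5$ has (QT) through its proper cocompact action on a
product of two lines and a tree. It is quasi-isometric to $L$, which does not
have (QT) by Theorem \ref{tree}.
\end{proof}

\section{Acylindrical actions on products}

An action is {\bf acylindrical} if for each $\epsilon\geq 0$ there are $R,N$
such that, whenever $d(x,y)\geq R$, at most $N$ group elements move both $x$
and $y$ by at most $\epsilon$. As in \cite{but}, an action on a finite
$\ell_1$ product $P$ of hyperbolic spaces is {\bf product acylindrical} if it
is acylindrical, is the product of actions on the factors, and has an element
which is loxodromic on some factor.

The count also gives \cite{but} Theorem 4.4. Like the original proof, ours
uses \cite{kou} Proposition 3.2: if $S$ is a finite set of isometries of a
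$\delta$-hyperbolic space and no element of $S\cup S^2$ is loxodromic, then
there is a point which every member of $S$ moves by at most a constant
depending only on $\delta$. However we do not need to separate elliptic from
parabolic elements.

\begin{thm}\label{acyl}
A $GBS_n$ group $G$ virtually has a product acylindrical action if and only
if its monodromy is finite.
\end{thm}
\begin{proof}
If the monodromy is finite, use Proposition \ref{fin} and the proper
cocompact action of $\Z^n\times F_s$ on a product of $n$ lines and a tree.

Conversely, let a finite index subgroup $H$ have a product acylindrical
action on $P$. By (\ref{sub}), the elements of $A\cap H$ with zero length
vector form a subgroup $Z$. By Lemma \ref{count} and Proposition \ref{mono}
it is enough to show that $Z$ is trivial. Koubi's result, applied in each
factor, gives $\epsilon$ such that for every finite subset of $Z$ some point
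of $P$ is moved at most $\epsilon$ by all its members. Let $R,N$ be
acylindricity constants for $\epsilon$. Taking a power of a loxodromic
element, we find $g\in H$ with $d(x,gx)\geq R$ for all $x\in P$.

Suppose that $1\neq z\in Z$. After replacing $z$ by a power, $g^{-1}zg$ lies
in $A\cap H$ and hence in $Z$. Choose $x\in P$ which is moved at most
$\epsilon$ by $z^j$ and by $g^{-1}z^jg$ for $0\leq j\leq N$. Then the $N+1$
distinct elements $z^j$ move both $x$ and $gx$ by at most $\epsilon$, a
contradiction.
\end{proof}

Finally we explain why we have not deduced Corollary \ref{main} from this
theorem. That deduction, in \cite{but} Theorem 5.1, uses acylindricity of the
action of an HHG on the product of its maximal unbounded domains, and with
the definition above this can fail. Give $\Z^2*\Z$ the HHG structure coming
from its hyperbolicity relative to $\Z^2$, and give $(\Z^2*\Z)\times\Z$ the
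product structure. The two spaces in question are a coned-off Cayley graph
and a line. The infinite subgroup $\Z^2$ has bounded orbits on the first and
acts trivially on the second, so it moves arbitrarily distant points of the
product by a uniformly bounded amount. The proof in Section 4 does not use
this step.

\end{document}
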